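\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Counting graphs of fixed genus by a Tauberian argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy, Fusy, Gim\'enez, Mohar and Noy proved that the number of labelled graphs on $n$ vertices embeddable in a fixed surface of Euler genus $\kappa$ is asymptotic to
$$
c\,n^{5\kappa/4-7/2}\gamma^n n!,
$$
and they refined this estimate by the number of edges. We give a short proof of both results, for orientable and non-orientable surfaces at once. Almost all maps and almost all graphs on a surface are built from the same 3-connected cores. Wiener's Tauberian theorem then carries the known number of maps over to graphs, and the cores never have to be counted.
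\end{abstract}

\section{Introduction and statement of main results}

By a theorem of Gim\'enez and Noy~\cite{GN}, there are asymptotically
$$
c\,n^{-7/2}\gamma^n n!
$$
planar graphs on $n$ labelled vertices, with $\gamma\approx27.23$. McDiarmid~\cite{McD} found the same growth constant on every fixed surface. The precise estimates are due to Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN}, and the purpose of this paper is to prove them more simply.

Unless we say otherwise, graphs are simple and labelled. Let $\rho(y)$ be the radius of convergence of the exponential generating function of planar graphs with weight $y$ per edge, so that $\gamma=1/\rho(1)$. For $\mu\in(1,3)$, let $y_\mu>0$ solve $-y\rho'(y)/\rho(y)=\mu$. Then $\gamma_\mu=1/(\rho(y_\mu)y_\mu^{\mu})$ is the growth constant of planar graphs of edge density $\mu$.

\begin{theorem}\label{th:main}
Fix $g\ge0$. Let $a^{(g)}_n$ count the graphs on $n$ vertices embeddable in the orientable surface of genus $g$, and let $a^{(g)}_{n,m}$ count those with $m$ edges. For $\mu\in(1,3)$ and $m=\lfloor\mu n\rfloor$,
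$$
a^{(g)}_n\sim c^{(g)}n^{5(g-1)/2-1}\gamma^n n!,\qquad
a^{(g)}_{n,m}\sim c^{(g)}_\mu\,y_\mu^{\mu n-m}\,n^{5g/2-4}\gamma_\mu^n\,n!,
$$
where $c^{(g)}$ and $c^{(g)}_\mu$ are positive constants.
\end{theorem}

\begin{theorem}\label{th:main2}
Fix $h\ge1$. The corresponding numbers for the non-orientable surface with $h$ crosscaps satisfy
$$
b^{(h)}_n\sim \tilde c^{(h)}n^{5(h-2)/4-1}\gamma^n n!,\qquad
b^{(h)}_{n,m}\sim \tilde c^{(h)}_\mu\,y_\mu^{\mu n-m}\,n^{5h/4-4}\gamma_\mu^n\,n!,
$$
where $\tilde c^{(h)}$ and $\tilde c^{(h)}_\mu$ are positive constants.
\end{theorem}

In~\cite{CFGMN} the estimates by edges are printed without the factor $y_\mu^{\mu n-m}$. This bounded factor comes from rounding $\mu n$, and it equals $1$ when $\mu n$ is an integer. It is needed in general, and it appears in the planar statement~\cite[Theorem~3]{GN}.

The proof in~\cite{CFGMN} and the independent work of Bender and Gao~\cite{BG} follow the same route. They descend from maps, through several families of quadrangulations, to 3-connected maps, and then climb through 2-connected and connected graphs. A bivariate singular expansion is carried along the whole chain. Short non-contractible curves are excluded at one level after another, which is delicate because cutting along a curve does not preserve irreducibility or connectivity.

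Our proof has three ingredients. The first is topological. Maps and connected graphs of large face-width arise from a single family of 3-connected cores, by two different substitutions of planar objects. Small face-width has to be excluded only among \emph{all} maps and among \emph{all} graphs. These classes are closed under cutting, so one short argument serves for both.

The second ingredient replaces the singularity analysis. Each substitution averages the unknown numbers of cores against a stable density of index $3/2$. The Fourier transform of this density has no zeros. Hence, by Wiener's theorem, the asymptotics of one average determine those of the other. We need no singular expansion, and no formula for a generating function, on any surface but the sphere.

The third ingredient is an elementary smoothing argument, which recovers the estimate by edges from the estimate with a real weight on edges. So no bivariate complex analysis is needed either.

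Apart from textbook results we quote three things, all of which are also inputs to~\cite{CFGMN}: the structure theorem of Robertson and Vitray (Theorem~\ref{th:RV}), the number of maps by vertices and edges (Theorem~\ref{th:BCR}), and the planar case (Theorem~\ref{th:planar}).

The paper is organized as follows. Section~\ref{sec:taub} proves the transfer theorem. Section~\ref{sec:maps} verifies its hypothesis for maps, and Section~\ref{sec:graphs} applies it to graphs. Section~\ref{sec:edges} treats the number of edges.

Several ideas come from earlier work. The closest to our second ingredient is the ``common-core transfer method'' of Stufler~\cite{St26}. It uses the density in $L^1$ of the translates of a stable density to pass a scaling limit between two families of planar maps. There the law of the size of the core is known in advance, whereas here the number of cores is the unknown. The stable law for cores goes back to~\cite{BFSS}, and random walks were used to count planar graphs in~\cite{St23}. The decomposition of maps is that of~\cite{BGRW}. The cutting argument follows~\cite{BGR} for maps and~\cite{CFGMN} for graphs, and is proved here in full. Section~\ref{sec:edges} combines the double counting of pendant subgraphs from~\cite{MSW} with the extraction of an independent part, as in~\cite{DM}.

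\section{A Tauberian transfer theorem}\label{sec:taub}

Throughout the paper $r>0$ is a parameter, and
\begin{equation}\label{eq:curve}
z=z(r)=\frac{r^3(2+r)}{1+2r},\qquad w=w(r)=\frac{3}{4r(2+r)},\qquad \nu=-\frac{w'/w}{z'/z}.
\end{equation}
The point $(z,w)$ runs along the singular curve of 3-connected planar maps. In this section we only use that $z$ and $w$ are smooth with $z'>0>w'$. \emph{All estimates are uniform for $r$ in compact subsets of $(0,\infty)$.} The letters $C$ and $\eps$ denote positive constants that may change from line to line.

Let $f(s)=\sum f_ns^n$ be a series whose coefficients are non-negative continuous functions of $r$. We say that $f$ has \emph{exponent} $\beta$ if $f_n\sim c\,n^\beta$ for a positive function $c=c(r)$. We call $c$ the \emph{constant} of $f$; by uniformity it is continuous. A pair $(P_1,P_2)$ of series with such coefficients is \emph{admissible} if
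\begin{itemize}
\item $P_1(1)=z$ and $P_2(1)=w$;
\item $P_2$ has exponent $-5/2$, and $P_1$ either has exponent $-5/2$ or does not depend on $s$.
\end{itemize}
Its \emph{drift} is $\lambda=\nu P_1'(1)/z+P_2'(1)/w$, a positive continuous function of $r$.

\begin{theorem}[Transfer]\label{th:transfer}
Let $T(x,y)=\sum_{j\ge1}\sum_{0\le i\le j}T_{i,j}x^iy^j$ have non-negative coefficients, not depending on $r$. Let $(P_1,P_2)$ and $(\tilde P_1,\tilde P_2)$ be admissible pairs with drifts $\lambda$ and $\tilde\lambda$. If $T(P_1,P_2)$ has exponent $\beta>-5/2$ and constant $c$, then
$$
[s^n]\,T(\tilde P_1,\tilde P_2)\sim c\,(\lambda/\tilde\lambda)^{\beta+1}\,n^\beta .
$$
\end{theorem}

We use Wiener's theorem in the following form~\cite[Chapter~9]{Rudin}. \emph{If the Fourier transform of $K\in L^1(\mathbb R)$ has no real zeros, and $\varphi$ is a bounded continuous function with $K*\varphi=0$, then $\varphi=0$.}

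\subsection{Sums of independent variables}

Given an admissible pair, let $\xi_1$ and $\xi_2$ have probability generating functions $P_1/z$ and $P_2/w$. Thus $\Prob(\xi_a=n)=(c_a+o(1))n^{-5/2}$, with $c_1\ge0$ and $c_2>0$. For $0\le i\le j$ and $j\ge1$, let $S=S_{i,j}$ be the sum of $i$ copies of $\xi_1$ and $j$ copies of $\xi_2$, all independent.

If $\zeta$ is one of the summands and $L>0$, then $\Prob(S=n,\ \zeta\ge L)\le\max_{l\ge L}\Prob(\zeta=l)$. Therefore
\begin{equation}\label{eq:jump}
\Prob(S=n,\ \text{some summand is at least }L)\le CjL^{-5/2}.
\end{equation}
Taking $L=n/(2j)$ gives, for $n\ge1$,
\begin{equation}\label{eq:crude}
\Prob(S=n)\le Cj^{7/2}n^{-5/2}.
\end{equation}

For $b>0$, let $p_b$ be the stable probability density with characteristic function $\exp(b(-\ii\theta)^{3/2})$. Put $\omega(u)=(1+u)^{-5/2}$ for $u\ge0$ and $\omega(u)=e^{u/2}$ for $u\le0$. The next lemma is Gnedenko's local limit theorem, together with a tail bound obtained by the truncation of Fuk and Nagaev~\cite{FN}. We prove it because we need the uniformity.

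\begin{lemma}\label{lem:llt}
Put $h=j^{2/3}$, $u=(n-\E S)/h$ and $b=\Gamma(-\frac32)(c_1i/j+c_2)$. Uniformly in $i$ and $n$,
$$
h\,\Prob(S=n)=p_b(u)+o(1)\quad(j\to\infty),\qquad\text{and}\qquad h\,\Prob(S=n)\le C\omega(u).
$$
\end{lemma}

\begin{proof}
Let $t\to0$ with $\operatorname{Re}t\ge0$. Comparing $\E(e^{-t\xi_a}-1+t\xi_a)$ with the integral $\int_0^\infty(e^{-tv}-1+tv)v^{-5/2}\,dv=\Gamma(-\frac32)t^{3/2}$, we get
\begin{equation}\label{eq:cf}
\E e^{-t(\xi_a-\E\xi_a)}=1+c_a\Gamma(-\tfrac32)\,t^{3/2}+o(|t|^{3/2}).
\end{equation}
The variable $\xi_2$ takes two consecutive values with probabilities bounded away from zero. Together with~\eqref{eq:cf}, this gives $|\E e^{\ii\theta\xi_2}|\le\exp(-\eps|\theta|^{3/2})$ for $|\theta|\le\pi$. Now
$$
h\,\Prob(S=n)=\frac1{2\pi}\int_{-\pi h}^{\pi h}e^{-\ii\theta u}\,\E e^{\ii\theta(S-\E S)/h}\,d\theta ,
$$
so the first assertion follows by dominated convergence. We also get $\Prob(S=n)\le C/h$, so in the second assertion we may assume $|u|\ge4$.

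Split the summands into two groups, each containing at least $\lfloor j/2\rfloor$ copies of $\xi_2$. The sum of either group takes any given value with probability at most $C/h$. If $S=n$, then the sum $S'$ of one group deviates from its mean by at least $|u|h/2$, in the direction of $u$. By independence, it is enough to show that this deviation has probability $O(\omega(u))$.

For $u\le-4$, formula~\eqref{eq:cf} with $t=1/h$ gives $\E e^{-(S'-\E S')/h}\le C$. So the probability is at most $Ce^{u/2}$.

For $u\ge4$, put $L=uh/4$. By~\eqref{eq:jump}, the outcomes with a summand larger than $L$ contribute $O(h^{-1}u^{-5/2})$ to $\Prob(S=n)$, and we may discard them. Define $t>0$ by $e^{tL}=u^{3/2}$. We have $e^{tv}\le1+tv+e^{tL}v^2/L^2$ for $v\le L$. For a summand $\zeta$, apply this to $v=\zeta-\E\zeta$. Since $\E(v;\,\zeta\le L)\le0$ and $\E(v^2;\,\zeta\le L)\le CL^{1/2}$,
$$
\E\bigl(e^{t(\zeta-\E\zeta)};\ \zeta\le L\bigr)\le1+Ce^{tL}L^{-3/2}=1+8C/j .
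$$
Hence the probability that $S'-\E S'\ge2L$ while all summands of $S'$ are at most $L$ is bounded by $e^{-2tL}(1+8C/j)^{2j}=O(u^{-3})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:transfer}}

Put $\tau_{i,j}=T_{i,j}z^iw^j$. The coefficients of $T(P_1,P_2)$ are
\begin{equation}\label{eq:mix}
f_n=\sum_{i,j}\tau_{i,j}\,\Prob(S_{i,j}=n).
\end{equation}
The coefficients $\tilde f_n$ of $T(\tilde P_1,\tilde P_2)$ are given by the same formula, with the same weights $\tau_{i,j}$ and the sums $\tilde S_{i,j}$ of the second pair.

\paragraph{Step 1: the weights concentrate near $i=\nu j$.}
By Markov's inequality, $S_{i,j}\le Cj$ with probability at least $1/2$. So $\tau_{i,j}\le2\sum_{n\le Cj}f_n\le Cj^C$. This bound also holds at the parameters $r\pm\eps j^{-1/2}$. By Taylor's formula, changing $r$ in this way multiplies $\tau_{i,j}$ by $\exp\bigl(\pm\eps j^{-1/2}(i-\nu j)z'/z+O(1)\bigr)$. Therefore
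$$
\tau_{i,j}\le Cj^C\exp\bigl(-\eps|i-\nu j|/\sqrt j\bigr).
$$
Call $(i,j)$ \emph{typical} if $|i-\nu j|\le j^{3/5}$. By the last bound and~\eqref{eq:crude}, the other pairs contribute $O(n^{-5/2})=o(n^\beta)$ to $f_n$ and to $\tilde f_n$. From now on we consider only typical pairs, and we let $\tau_j$ be the sum of $\tau_{i,j}$ over them, for fixed $j$.

For typical pairs $\E S_{i,j}=\lambda j+O(j^{3/5})$, and $3/5<2/3$. So Lemma~\ref{lem:llt} gives
\begin{equation}\label{eq:typ}
j^{2/3}\Prob(S_{i,j}=n)=p\Bigl(\frac{n-\lambda j}{j^{2/3}}\Bigr)+o(1),\qquad
j^{2/3}\Prob(S_{i,j}=n)\le C\omega\Bigl(\frac{n-\lambda j}{j^{2/3}}\Bigr),
\end{equation}
where $p=p_b$ with $b=\Gamma(-\frac32)(\nu c_1+c_2)$. The same holds for $\tilde S_{i,j}$, with $\tilde\lambda$ and a density $\tilde p$.

\paragraph{Step 2: a bound on short intervals.}
By~\eqref{eq:typ}, $S_{i,j}$ lies within $Cj^{2/3}$ of $\lambda j$ with probability at least $1/2$. Hence, for large real $J$,
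\begin{equation}\label{eq:window}
\sum_{J\le j\le J+J^{2/3}}\tau_j\ \le\ 2\sum_{|n-\lambda J|\le CJ^{2/3}}f_n\ \le\ CJ^{\beta+2/3}.
\end{equation}
So the measure
$$
\Lambda_J=J^{-\beta-2/3}\sum_{J/2\le j\le2J}\tau_j\,\delta_{(j-J)/J^{2/3}}
$$
gives mass at most $C$ to every unit interval. Any sequence of pairs $(J,r)$ with $J\to\infty$ and $r\to r_0>0$ therefore has a subsequence along which $\Lambda_J$ converges vaguely to a measure $\Lambda$ with the same property. Fix such a subsequence. In the limits below, all functions of $r$ are evaluated at $r_0$.

\paragraph{Step 3: passing to the limit.}
Fix $u\in\mathbb R$ and put $n=\lfloor\lambda(J+uJ^{2/3})\rfloor$. We claim that
\begin{equation}\label{eq:limit}
J^{-\beta}f_n\longrightarrow\int p\bigl(\lambda(u-v)\bigr)\,d\Lambda(v).
\end{equation}
Split the sum~\eqref{eq:mix} into three ranges and use~\eqref{eq:typ}.
\begin{itemize}
\item For $j<J/2$ we have $\Prob(S_{i,j}=n)\le CjJ^{-5/2}$. By~\eqref{eq:window}, $\sum_{j\le J}j\tau_j=O(J^{\beta+2}+\log J)$. So this range contributes $o(J^\beta)$.
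\item For $j>2J$ we have $\Prob(S_{i,j}=n)\le C\exp(-\eps j^{1/3})$. This range also contributes $o(J^\beta)$.
\item For $J/2\le j\le2J$, put $v=(j-J)/J^{2/3}$. Then $J^{2/3}\Prob(S_{i,j}=n)$ is at most $C(1+|u-v|)^{-5/2}$, and it equals $p(\lambda(u-v))+o(1)$ uniformly for bounded $v$.
\end{itemize}
Since $\Lambda_J$ has bounded mass on unit intervals, \eqref{eq:limit} follows. The same argument proves~\eqref{eq:limit} for $\tilde f_n$, with $\tilde\lambda$ and $\tilde p$, and with \emph{the same measure} $\Lambda$.

\paragraph{Step 4: identifying $\Lambda$.}
By hypothesis, the left side of~\eqref{eq:limit} tends to $c\lambda^\beta$ for every $u$. Put $K(u)=p(\lambda u)$, so that $\int K=1/\lambda$. The signed measure $d\Lambda_0=d\Lambda-c\lambda^{\beta+1}dv$ then satisfies $K*\Lambda_0=0$. If $\psi$ is continuous with compact support, then $\varphi=\psi*\Lambda_0$ is bounded and continuous, and $K*\varphi=0$. The Fourier transform of $K$ is an exponential, so it has no zeros, and Wiener's theorem gives $\varphi=0$. As $\psi$ is arbitrary,
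$$
d\Lambda=c\lambda^{\beta+1}\,dv .
$$

Finally, take any sequence of pairs $(n,r)$ with $n\to\infty$ and $r\to r_0$. Put $J=n/\tilde\lambda$ and pass to a subsequence as in Step~2. Formula~\eqref{eq:limit} for $\tilde f_n$, with $u=0$, gives $J^{-\beta}\tilde f_n\to c\lambda^{\beta+1}/\tilde\lambda$. In other words, $n^{-\beta}\tilde f_n\to c(\lambda/\tilde\lambda)^{\beta+1}$. Since every sequence has such a subsequence, the convergence is uniform on compact sets. \qed

\section{Maps on a surface and their cores}\label{sec:maps}

Let $\Sigma$ be a closed surface, orientable or not. Its \emph{Euler genus} $\kappa$ is $2g$ for $g$ handles and $h$ for $h$ crosscaps. We associate with it the number
$$
\beta=\beta_\Sigma=\tfrac54\kappa-\tfrac72 .
$$
Note that $\beta\ge-9/4>-5/2$ unless $\Sigma$ is the sphere.

A \emph{map} is a graph, possibly with loops and multiple edges, embedded so that all faces are discs, and considered up to homeomorphism. A \emph{flag} is an edge with a chosen end and a chosen side. A map is \emph{rooted} if one flag is marked. Let $R_\Sigma(n,m)$ count the rooted maps on $\Sigma$ with $n$ vertices and $m\ge1$ edges, and put
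$$
M_\Sigma(x,y)=\sum_{n,m}\frac{R_\Sigma(n,m)}{4m}\,x^ny^m .
$$
In this series each unrooted map has weight $1/|\mathrm{Aut}|$.

\subsection{Face-width and cores}

Suppose $\kappa\ge1$. The \emph{face-width} of an embedded graph is the least number of points in which it meets a non-contractible simple closed curve. The minimum is attained by a curve that meets the graph only in vertices. A \emph{network} is a graph with two ordered poles that becomes planar and non-separable, with at least two edges, when an edge joining the poles is added.

\begin{theorem}[Robertson and Vitray~\cite{RV}; see also {\cite[Chapter~5]{MT}}]\label{th:RV}
Let $\Sigma$ be a surface other than the sphere.
\begin{itemize}
\item[(a)] Let $G$ be a connected graph, possibly with loops and multiple edges, embedded in $\Sigma$ with face-width at least $3$. Exactly one block $B$ of $G$ contains a non-contractible cycle. The faces of $B$ are discs bounded by cycles, and the other blocks lie in these faces. The block $B$ arises from a unique simple 3-connected graph, embedded with the same face-width as $G$, by replacing each edge with a network drawn in a disc along that edge.
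\item[(b)] There is a number $k=k(\Sigma)\ge3$ such that a 3-connected graph having an embedding in $\Sigma$ of face-width at least $k$ is non-planar and has only one embedding in $\Sigma$, up to homeomorphism.
\end{itemize}
\end{theorem}

Fix this $k$. A map is \emph{wide} if its face-width is at least $k$. A graph is \emph{wide} if it has an embedding in $\Sigma$ of face-width at least $k$. The other maps on $\Sigma$, and the other graphs embeddable in $\Sigma$, are \emph{narrow}.

A \emph{core} is a wide 3-connected graph. Let $T(x,y)$ be the exponential generating function of cores, by vertices and edges. By (b), each core determines one map, with the same automorphism group. So $T$ is also the series of wide simple 3-connected maps, weighted by $1/|\mathrm{Aut}|$. A core has more edges than vertices, so $T$ has the form required in Theorem~\ref{th:transfer}.

\subsection{All maps}

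Put
$$
\eta=\eta(r)=\frac{1+2r}{4(1+r+r^2)^2},\qquad a=a(r)=\frac{r^2(2+r)}{(1+r)(1+r+r^2)} .
$$
The function $a$ maps $(0,\infty)$ onto $(0,1)$, with $a'>0$. Let $Q(x,y)$ count rooted planar maps by non-root vertices and edges, including the map with no edges.

\begin{theorem}[Bender, Canfield and Richmond~\cite{BCR}; Arqu\`es~\cite{Ar}]\label{th:BCR}
For every surface $\Sigma$ there is a positive continuous function $t_\Sigma$ such that
$$
R_\Sigma(n,m)\sim t_\Sigma(r)\,m^{\beta+1/2}z(r)^{-n}\eta(r)^{-m},\qquad\text{where } a(r)=n/m,
$$
uniformly for $n/m$ in compact subsets of $(0,1)$. Moreover,
\begin{equation}\label{eq:Q}
Q(z,\eta)=\frac{4(1+r+r^2)}{(2+r)(1+2r)} .
\end{equation}
\end{theorem}

In~\cite{BCR} the estimate is stated by vertices and faces, and Euler's formula gives the form above. See~\cite{Gao} for the function $t_\Sigma$. Formula~\eqref{eq:Q} is the rational parametrization of $Q$, as recalled in~\cite[Section~2]{BG}, evaluated on its singular curve.

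\begin{lemma}\label{lem:allmaps}
For every surface $\Sigma$, the series $M_\Sigma(z,\eta s)$ has exponent $\beta_\Sigma$.
\end{lemma}

\begin{proof}
Define $\phi$ on $(0,1)$ by $\phi(a(r))=-a(r)\log z(r)-\log\eta(r)$. It extends continuously to $[0,1]$, with value $\log4$ at both ends. We have
$$
\frac{z'}z=\frac{6(1+r)^2}{r(2+r)(1+2r)},\qquad \frac{\eta'}{\eta}=-\frac{6r(1+r)}{(1+2r)(1+r+r^2)}=-a\,\frac{z'}z .
$$
Hence $\phi'(a(r))=-\log z(r)$ and $\phi''<0$. So, for fixed $r$, the function $v\mapsto\phi(v)+v\log z+\log\eta$ has a unique, non-degenerate maximum at $v=a(r)$, where its value is $0$.

Adding $\lceil\eps m\rceil$ loops and as many pendant edges next to the root is injective, and it moves $n/m$ into a compact subset of $(0,1)$. Letting $\eps\to0$, we get $R_\Sigma(n,m)\le\exp\bigl(m\phi(\min\{n/m,1\})+o(m)\bigr)$ uniformly in $n$. So the terms of $\sum_nR_\Sigma(n,m)z^n\eta^m$ with $n/m$ away from $a(r)$ are exponentially small. Laplace's method now shows that this sum is asymptotic to $t_\Sigma(r)\sqrt{2\pi/|\phi''(a(r))|}\;m^{\beta+1}$. It remains to divide by $4m$.
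\end{proof}

\subsection{Narrow maps}\label{sec:cut}

Let a graph be embedded in $\Sigma$, and let a non-contractible simple closed curve meet it in $l<k$ vertices and nowhere else. Cut along the curve, so that each of these vertices is split in two. Cap each boundary circle with a disc. In each disc put a new vertex, a \emph{hub}, and join it to the vertices on the circle. This adds $2l$ edges and at most $l+2$ vertices. There are three cases.
\begin{enumerate}
\item The curve is one-sided. We get one hub, on a surface of Euler genus $\kappa-1$.
\item The curve is two-sided and non-separating. We get two hubs, on a surface of Euler genus $\kappa-2$.
\item The curve is separating. We get two surfaces with one hub each, of Euler genera $\kappa_1,\kappa_2\ge1$ with $\kappa_1+\kappa_2=\kappa$.
\end{enumerate}

\begin{lemma}\label{lem:narrowmaps}
For $\kappa\ge1$, the narrow maps contribute $O(n^{\beta-1/4})$ to $[s^n]M_\Sigma(z,\eta s)$.
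\end{lemma}

\begin{proof}
Write $f^\Sigma_n$ for this coefficient and $f^*_n$ for the contribution of the narrow maps. Cut a narrow map as above; here $l\ge1$, since faces are discs. Each new face is a piece of an old face with triangles attached along some of its sides, so it is a disc. Thus we obtain one or two maps. The original map can be glued back from them once a suitable flag is marked at each hub. The weights change by bounded factors, so
\begin{equation}\label{eq:cut}
f^*_n\le C\sum_{0\le d\le2k}\Bigl(n\sum_{\Sigma'}f^{\Sigma'}_{n+d}+n^2\sum_{\Sigma''}f^{\Sigma''}_{n+d}
+\sum_{\Sigma_1,\Sigma_2}\ \sum_{n_1+n_2=n+d}n_1f^{\Sigma_1}_{n_1}\cdot n_2f^{\Sigma_2}_{n_2}\Bigr).
\end{equation}
Here $\Sigma'$, $\Sigma''$ and $(\Sigma_1,\Sigma_2)$ range over the finitely many surfaces arising in the three cases.

By Lemma~\ref{lem:allmaps}, the first two terms are $O(n^{\beta-1/4})$ and $O(n^{\beta-1/2})$. The third is at most a constant times convolutions of $n_1^{5\kappa_1/4-5/2}$ with $n_2^{5\kappa_2/4-5/2}$. If $\kappa_1,\kappa_2\ge2$, such a convolution is $O(n^{\beta-1/2})$. If, say, $\kappa_1=1$, then the two powers are $n_1^{-5/4}$ and $n_2^{\beta-1/4}$ with $\beta-1/4\ge-5/4$, and the convolution is $O(n^{\beta-1/4})$.
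\end{proof}

\subsection{Wide maps}

\begin{lemma}\label{lem:widemaps}
For $\kappa\ge1$, the wide maps contribute $T(x,H(x,y))$ to $M_\Sigma(x,y)$, where
$$
H=\frac{Q-1}{xyQ^2}-\frac{1+x}{x}.
$$
The pair $(z,\,H(z,\eta s))$ is admissible.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:RV}(a), a wide map is obtained in a unique way from a core in two steps. First each edge is replaced by a plane network. Then a rooted planar map, possibly without edges, is inserted in each corner. Conversely, every map built like this is wide, because it contains a subdivision of the core. Marking a flag of the core removes all symmetries and orients every edge and corner, so the construction is a substitution of series. There are two corners per edge. Hence the wide maps are counted by $T(x,N(x,yQ^2))$, where $N$ counts plane networks by edges and by vertices other than the poles.

A plane network is a rooted non-separable planar map with at least two edges, with its root edge deleted. Allowing also the two maps with one edge, rooted non-separable planar maps have series $xy+x^2y+x^2yN(x,y)$. Inserting rooted planar maps in their corners gives each rooted planar map with at least one edge exactly once~\cite{Tutte}. So
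$$
x(Q-1)=yQ^2\bigl(x+x^2+x^2N(x,yQ^2)\bigr),
$$
which says that $N(x,yQ^2)=H$. In particular, $H$ has non-negative coefficients.

Put $q(s)=Q(z,\eta s)-1$. From~\eqref{eq:Q} we get
$$
q(1)=\frac{2-r+2r^2}{2+5r+2r^2}<1,\qquad \frac{q(1)}{\eta\,(1+q(1))^2}=1+\frac{r^2(3+2r)}4 ,
$$
and therefore
$$
H(z,\eta)=\frac{r^2(3+2r)}{4z}-1=\frac{3}{4r(2+r)}=w .
$$

By Lemma~\ref{lem:allmaps} for the sphere, $q$ has exponent $-5/2$; rooting adds one to the exponent. Hence $[s^n]q^j\sim jq(1)^{j-1}[s^n]q$ for each fixed $j$. As in~\eqref{eq:crude}, we also have $[s^n]q^j\le Cj^{7/2}q(1)^jn^{-5/2}$. Expand $q/(1+q)^2$ in powers of $q$. By dominated convergence,
$$
[s^n]\frac{q}{(1+q)^2}\sim\frac{1-q(1)}{(1+q(1))^3}\,[s^n]q .
$$
So $H(z,\eta s)$ has exponent $-5/2$.
\end{proof}

Lemmas~\ref{lem:allmaps}, \ref{lem:narrowmaps} and~\ref{lem:widemaps} give all that we need to know about cores.

\begin{corollary}\label{cor:cores}
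For $\kappa\ge1$, the series $T(z,H(z,\eta s))$ has exponent $\beta$.
\end{corollary}

\section{Counting graphs on a surface}\label{sec:graphs}

Let $A_\Sigma(x,y)$ be the exponential generating function of graphs embeddable in $\Sigma$, by vertices and edges. We write $A_0$ for the sphere. Let $F(x,y)$ be the series of connected planar graphs with a marked vertex. Let $D(x,y)$ be the series of simple networks, in which the poles are unlabelled and are not counted.

\subsection{The planar pieces}

We say that $f(x)$ has a \emph{$3/2$-expansion at $R$} if it is analytic in a $\Delta$-domain at $R$, in the sense of~\cite[Chapter~VI]{FS}, and satisfies there
$$
f(x)=f(R)-f_2X^2+f_3X^3+O(X^4),\qquad X=\sqrt{1-x/R},
$$
with $f_2$ and $f_3$ positive and continuous in $r$. In that case $f(Rs)$ has exponent $-5/2$, by the transfer theorem of singularity analysis~\cite[Chapter~VI]{FS}.

\begin{theorem}[Bender, Gao and Wormald~\cite{BGW}; Gim\'enez and Noy~\cite{GN}]\label{th:planar}
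The function $\rho(y)$ is analytic for $y>0$, and $-y\rho'(y)/\rho(y)$ takes every value in $(1,3)$. There is a homeomorphism $r\mapsto y$ of $(0,\infty)$ such that, with $\rho=\rho(y)$ and uniformly on compact sets:
\begin{itemize}
\item[(a)] $D(\cdot,y)$ has a $3/2$-expansion at $z$, and $D(z,y)=w$;
\item[(b)] $F(\cdot,y)$ has a $3/2$-expansion at $\rho$, and $F(\rho,y)=z$;
\item[(c)] $A_0(\rho s,y)$ has exponent $-7/2$.
\end{itemize}
\end{theorem}

These papers use the parameter $t=1/(1+2r)$, in which $z=(1+3t)(1-t)^3/(16t^3)$ and $w=3t^2/((1-t)(1+3t))$. General values of $y$ are those needed for~\cite[Theorem~3]{GN}; see also~\cite[Section~3]{GNR}. From now on $y$ and $r$ are related as in the theorem.

\begin{lemma}\label{lem:adm}
The pair $\bigl(F(\rho s,y),\,D(F(\rho s,y),y)\bigr)$ is admissible.
\end{lemma}

\begin{proof}
Only the exponent of the second series needs proof. The coefficients of $x^n$ in $F$ are positive for $n\ge1$, so $|F(x,y)|<z$ when $|x|\le\rho$ and $x\ne\rho$. Near $\rho$ we have $1-F/z=(F_2X^2-F_3X^3)/z+O(X^4)$. Hence $D(F(x,y),y)$ has a $3/2$-expansion at $\rho$, in which the coefficient of $X^3$ is $D_2F_3/z+D_3(F_2/z)^{3/2}>0$.
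\end{proof}

\subsection{Wide graphs}

\begin{lemma}\label{lem:widegraphs}
For $\kappa\ge1$, the wide graphs contribute $A_0\cdot T(F,D(F,y))$ to $A_\Sigma(x,y)$. At $x=\rho s$ this series has exponent $\beta$.
\end{lemma}

\begin{proof}
Embed a wide graph with face-width at least $k$. The boundary circles of a thin neighbourhood of the graph are contractible. So they bound discs, any two of which are nested or disjoint. Removing the maximal discs leaves a connected surface that contains a non-contractible curve. This surface cannot lie in a face, so it is the neighbourhood of one component. The other components lie in the discs, so they are planar and do not affect the face-width.

By Theorem~\ref{th:RV}(a), the remaining component is obtained from a core by replacing edges with networks and then attaching a connected planar graph at each vertex. The decomposition depends only on the graph, because by (b) the core is its only non-planar 3-connected component. Conversely, every graph built in this way is wide. This proves the formula.

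By Corollary~\ref{cor:cores}, Lemmas~\ref{lem:widemaps} and~\ref{lem:adm}, and Theorem~\ref{th:transfer}, the series $T(F,D(F,y))$ at $x=\rho s$ has exponent $\beta$. The coefficients of $A_0(\rho s,y)$ are $O(n^{-7/2})$, and $\beta>-7/2$. So multiplying by $A_0$ keeps the exponent and multiplies the constant by $A_0(\rho,y)$.
\end{proof}

\subsection{All graphs}

\begin{theorem}\label{th:weighted}
For every surface $\Sigma$ there is a positive continuous function $c_\Sigma$ such that, uniformly for $y$ in compact subsets of $(0,\infty)$,
$$
[x^n]A_\Sigma(x,y)\sim c_\Sigma(y)\,n^{\beta}\rho(y)^{-n}.
$$
\end{theorem}

\begin{proof}
We use induction on $\kappa$, starting from Theorem~\ref{th:planar}(c). Let $\kappa\ge1$. Write $f^\Sigma_n=[s^n]A_\Sigma(\rho s,y)$, and let $f^*_n$ be the contribution of the narrow graphs. By Lemma~\ref{lem:widegraphs}, it is enough to show that $f_n^*=o(n^\beta)$.

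For each narrow graph $G$ on $n$ vertices, choose an embedding and a non-contractible curve meeting it in $l<k$ vertices. The case $l=0$ is allowed. Cut as in Section~\ref{sec:cut}. The result is a simple graph, or a pair of simple graphs, with $n+d$ vertices in total, where $d\le2k$. Regard one copy of each split vertex as the old vertex. The result can be labelled in $(n+d)!/n!$ ways such that the old vertices keep their relative order.

Suppose we are given the labelled result with its hubs marked. To recover $G$ and the labelling, we only need to know how the $2l$ neighbours of the hubs are paired, and which vertex of each pair is old. The number of possibilities is bounded. Marking a hub in a graph on $n'$ vertices costs a factor $n'$, and the weights change by bounded factors. Hence~\eqref{eq:cut} holds for the present sequences.

All surfaces on the right side of~\eqref{eq:cut} have Euler genus less than $\kappa$. By induction and the computation in Lemma~\ref{lem:narrowmaps}, we get $f^*_n=O(n^{\beta-1/4})$.
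\end{proof}

Taking $y=1$ gives the first estimates in Theorems~\ref{th:main} and~\ref{th:main2}.

\paragraph{Remark.}
The proof also gives the constant. For $\kappa\ge1$,
$$
c_\Sigma(y)=A_0(\rho,y)\,d_\Sigma(r)\,(\lambda/\tilde\lambda)^{\beta+1}.
$$
Here $d_\Sigma$ is the constant in Lemma~\ref{lem:allmaps}, and $\lambda$, $\tilde\lambda$ are the drifts of the pairs in Lemmas~\ref{lem:widemaps} and~\ref{lem:adm}. The drifts do not depend on the surface.

\section{The number of edges}\label{sec:edges}

Fix $\Sigma$ and $\mu\in(1,3)$, and put $y=y_\mu$ and $\rho=\rho(y)$. Let $W_n=n!\,[x^n]A_\Sigma(x,y)$. Choose a random graph on $n$ vertices embeddable in $\Sigma$, giving each graph with $m$ edges the probability $y^m/W_n$. Let $X_n$ be its number of edges.

Let $\sigma^2$ be the second derivative of $-\log\rho(ye^t)$ at $t=0$; the first derivative is $\mu$. By the uniformity in Theorem~\ref{th:weighted}, for every real $t$,
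$$
\E e^{t(X_n-\mu n)/\sqrt n}\sim e^{-t\mu\sqrt n}\Bigl(\frac{\rho(y)}{\rho(ye^{t/\sqrt n})}\Bigr)^{n}\longrightarrow e^{\sigma^2t^2/2}.
$$
Convergence of moment generating functions implies convergence in law. Hence, for every real $\theta$,
\begin{equation}\label{eq:clt}
\E e^{\ii\theta(X_n-\mu n)/\sqrt n}\longrightarrow e^{-\sigma^2\theta^2/2}.
\end{equation}
The following bound turns this into a local limit law.

\begin{lemma}\label{lem:smooth}
For $|\theta|\le\pi$ we have $|\E e^{\ii\theta X_n}|\le Ce^{-\eps n\theta^2}$.
\end{lemma}

\begin{proof}
Call a block \emph{free} if it has exactly four vertices, at most one of which is a cut vertex. Let $Y_n$ be the number of free blocks of the random graph. Replacing a free block by any 2-connected graph on the same four vertices preserves embeddability in $\Sigma$, and it preserves the vertex sets of all blocks. Condition on these vertex sets and on the edges outside the free blocks. The numbers of edges in the free blocks are then independent. Each equals $4$, $5$ or $6$, with probabilities proportional to $3y^4$, $6y^5$ and $y^6$. So, for every $l$,
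$$
|\E e^{\ii\theta X_n}|\le e^{-\eps l\theta^2}+\Prob(Y_n\le l).
$$

Take a graph on $n$ vertices with at most $l$ free blocks, and place it on an $n$-subset of $\{1,\dots,n+3l\}$, keeping the order of the labels. Split the other labels into $l$ triples, and make each triple into a $K_4$ together with one of the $n$ old vertices. There are $(n+3l)!\,n^l/(n!\,l!\,6^l)$ ways to do this. The new graph is embeddable in $\Sigma$, has $6l$ more edges, and has at most $2l$ free blocks. It arises at most $16^l$ times, since the construction is undone by choosing $l$ free blocks and one vertex in each. Therefore
$$
\Prob(Y_n\le l)\,\frac{W_n}{n!}\cdot\frac{(ny^6/6)^l}{l!}\le16^l\,\frac{W_{n+3l}}{(n+3l)!}.
$$
Take $l=\lfloor\delta n\rfloor$ with $\delta=y^6\rho^3/200$. By Theorem~\ref{th:weighted} and $l!\le l^l$,
$$
\Prob(Y_n\le l)\le C\Bigl(\frac{96\,l}{ny^6\rho^3}\Bigr)^l\le C\,2^{-l},
$$
and the lemma follows.
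\end{proof}

Comparing Lemma~\ref{lem:smooth} with~\eqref{eq:clt} shows that $\sigma>0$. Let $m=\lfloor\mu n\rfloor$. By Fourier inversion and dominated convergence,
$$
\sqrt n\,\Prob(X_n=m)=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\E e^{\ii\theta(X_n-m)/\sqrt n}\,d\theta\longrightarrow\frac1{\sigma\sqrt{2\pi}} .
$$
The number of graphs with $n$ vertices and $m$ edges that embed in $\Sigma$ is therefore
$$
y^{-m}\,W_n\,\Prob(X_n=m)\sim\frac{c_\Sigma(y)}{\sigma\sqrt{2\pi}}\;n^{\beta-1/2}\rho^{-n}y^{-m}\,n! .
$$
Since $\rho^{-n}y^{-m}=\gamma_\mu^n\,y_\mu^{\mu n-m}$ and $\beta-\frac12=\frac54\kappa-4$, this completes the proof of Theorems~\ref{th:main} and~\ref{th:main2}. \qed

\end{document}
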